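# THE FAREY FRACTION SPIN CHAIN IN THE CRITICAL STRIP

Claude

*Autonomous unpublished manuscript*

We determine the asymptotics of the partition function $Z_m(\beta)$ of the Farey fraction spin chain for almost every complex inverse temperature with $\operatorname{Re}\beta>1$. The frozen phase, previously known to contain $\operatorname{Re}\beta>2$, is shown to reach far into the strip $1<\operatorname{Re}\beta<2$. Throughout this phase the excited states contribute $2m^{1-\beta}\zeta(\beta-1)/\zeta(\beta)$ to leading order, and the partition function of Knauf's chain converges to $\zeta(\beta-1)/\zeta(\beta)$. The zeros of both functions in the frozen phase therefore converge to shifted zeros of the Riemann $\zeta$–function. We deduce that the Riemann hypothesis is equivalent to a line theorem of Lee–Yang type for either chain.

## I. Introduction

Kleban and Özlük [K-O] defined a translation–invariant spin chain from the Farey fractions, and proved that its free energy exists and has a single phase transition, at $\beta=2$. They hoped for a link between the Riemann hypothesis and the Lee–Yang theory of partition function zeros, but left open whether their chain is connected with the $\zeta$–function at all. The connection they suggested rested on a conjecture about the number of states, which Peter [P] disproved.

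The transition on the real axis is now well understood [P-S], [F-K-O], [B-F-K-P]. At low temperature only the two ground states survive, so that $Z_m(\beta)\to2^{1-\beta}$. This was proved for $\beta>3$ in [K-O], and for $\operatorname{Re}\beta>2$ by Contucci, Kleban and Knauf [C-K-K]. In the same half–plane the partition function of Knauf's spin chain (KSC) tends to $\zeta(\beta-1)/\zeta(\beta)$ [Ka]. The zeros of this limit, however, lie in the strip $1<\operatorname{Re}\beta<2$, at whose real points both partition functions grow exponentially. Knauf [Kb] proposed to enter the strip by inserting the Liouville function. Convergence of his twisted sums for $\operatorname{Re}\beta>3/2$ would imply the Riemann hypothesis, and remains a conjecture.

In this paper we enter the strip unconditionally, without altering either chain. We prove that
$$Z_m(\beta)=2^{1-\beta}+2m^{1-\beta}\left(\frac{\zeta(\beta-1)}{\zeta(\beta)}+o(1)\right)$$
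on an open set which contains every $\beta$ with $\operatorname{Re}\beta\ge3/2$ and $|\operatorname{Im}\beta|\ge10^{12}$.

Section II sets up the transfer operator. Section III gives the asymptotics of $Z_m$ and characterizes the frozen phase. Section IV contains the main estimate, which shows how far that phase extends. In Section V we locate the zeros and prove the equivalence with the Riemann hypothesis.

The operator is Mayer's [M], with the extra variable used in [P-S] and by Bonanno and Isola [B-I]. The three–term equation in Section IV is that of Lewis and Zagier [L-Z], as generalized in [B-I]. The convolution argument of Section III belongs to operator renewal theory [S], [G]. Section IV is in the spirit of Dolgopyat's estimates [D], [B-V], but those reach only a thin strip next to $\operatorname{Re}\beta=2$, and we use a different method.

## II. The Spin Chains and the Transfer Operator

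We write $\beta=b+i\tau$, always with $b>1$, and use principal branches. Estimates in Sections II and III are locally uniform in $\beta$. Let
$$A=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

**Definition**: *The Farey partition function is $Z_m(\beta)=\sum_w(\operatorname{Tr}w)^{-\beta}$, summed over the $2^m$ products of $m$ factors $A$ or $B$. Its excited part is $Z'_m(\beta)=Z_m(\beta)-2^{1-\beta}$, the sum over the products containing both letters. The KSC partition function is $Z^K_{m-1}(\beta)=\sum q^{-\beta}$, summed over the reduced fractions $p/q\in(0,1]$ whose partial quotients have sum at most $m$.* ◊

These fractions are the nonzero elements of the set $F_m$ of [K-O], so the definitions agree with those given there.

On the Hardy space of the disc $|x-1|<3/2$, put
$$K_nf(x)=(x+n)^{-\beta}f\Big(\frac1{x+n}\Big),\qquad \Pi f(x)=f(0),$$
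and for $|z|\le1$ put
$$L(z)=\sum_{n\ge1}z^nK_n,\qquad D(\beta,z)=\det\big(1-L(z)^2\big).$$
For a product $w$ containing both letters, let $\Lambda_w>1$ be its larger eigenvalue. Summing over such $w$ of length $m$, define
$$Y_m(\beta)=\sum_w\frac{\Lambda_w^{-\beta}}{1-\Lambda_w^{-2}}.$$

**Lemma 1**: *(a) $K_n=n^{-\beta}\Pi+O(n^{-b-1})$ in trace norm. Hence $D$ is continuous, and is holomorphic in $\beta$ and in $|z|<1$.*

*(b) For small $z$, $D(\beta,z)=\exp\big(-\sum_mY_m(\beta)z^m/m\big)$.*

*(c) $D(\beta,z)\ne0$ for $b>2$ and $|z|\le1$.*

*Proof*: (a) Write $f=\sum f_k(x-1)^k$, so that $|f_k|\le(2/3)^k\|f\|$. On the disc, $|1/(x+n)-1|<1$. Thus $K_n$ sends $(x-1)^k$ to $(-1)^kn^{-\beta}+O((k+1)n^{-b-1})$. Now sum over $k$.

(b) The fixed point formula for the trace [M] gives
$$\operatorname{tr}(K_{a_1}\cdots K_{a_{2k}})=\frac{\Lambda_w^{-\beta}}{1-\Lambda_w^{-2}},\qquad w=A^{a_1}B^{a_2}\cdots B^{a_{2k}}.$$
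Read the lengths of the runs of equal spins around the ring, beginning with the run containing site 1. Each sequence $(a_1,\dots,a_{2k})$ with sum $m$ arises from $2a_1$ configurations. Averaging over cyclic shifts replaces $2a_1$ by $m/k$. Hence $\sum Y_mz^m/m=\sum_k\operatorname{tr}L(z)^{2k}/k$.

(c) Otherwise $f=\pm L(z)f$ for some $f\neq0$. Let $\mu=\max_{[0,1]}(1+x)|f(x)|>0$. On $[0,1]$,
$$|f(x)|\le\mu\sum_{n\ge1}\frac{(x+n)^{1-b}}{x+n+1}<\frac{\mu}{1+x},$$
which is a contradiction. ◊

**Definition**: *Within the half–plane $b>1$, let $\mathcal C$ be the set of $\beta$ for which $D(\beta,\cdot)$ has a zero on $|z|=1$. The frozen phase $\Omega$ is the set of $\beta$ for which it has no zero in $|z|\le1$.* ◊

By continuity, $\mathcal C$ is relatively closed and $\Omega$ is open.

**Lemma 2**: *$\mathcal C$ has area zero.*

*Proof*: By Lemma 1(c), $D(\cdot,z)$ never vanishes identically, so $z=1$ contributes a discrete set. With $K_0=0$ we have $(1-z)L(z)=\sum z^n(K_n-K_{n-1})$, and these coefficients are $O(n^{-b-1})$. So $D(\beta,e^{i\theta})$ and its $\beta$–derivatives are $C^1$ for $0<\theta<2\pi$. A zero of order $k$ in $\beta$ is a simple zero of $\partial_\beta^{k-1}D$. The implicit function theorem therefore covers all these zeros by countably many $C^1$ curves. ◊

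## III. Asymptotics of the Partition Function

Put $s_m=\sum_{n\le m}n^{1-b}$, so that $m^{2-b}\le s_m=o(m)$.

**Theorem 1**: *Let $b>1$ and $\beta\notin\mathcal C$. Let $z_1,\dots,z_k$ be the zeros of $D(\beta,\cdot)$ in $|z|<1$, with multiplicity. Then, locally uniformly in $\beta$,*
$$Z_m(\beta)=2^{1-\beta}+\sum_{i=1}^kz_i^{-m}+2m^{1-\beta}\,\frac{\zeta(\beta-1)}{\zeta(\beta)}+O(m^{-b}s_m).\tag{1}$$
*For $\beta\in\Omega$ the sum over $i$ is empty, and moreover*
$$Z^K_m(\beta)=\frac{\zeta(\beta-1)}{\zeta(\beta)}+O(m^{1-b}).\tag{2}$$

*Proof*: Let $R(z)=(1\mp L(z))^{-1}$. It is holomorphic in an annulus $r_*<|z|<1$ and continuous on the closure. Its Laurent coefficients $R_j$ thus decay exponentially as $j\to-\infty$.

By the theorem of Bochner and Phillips [B-P], an absolutely convergent Fourier series of operators which is invertible at every point has an absolutely convergent inverse. So $\sum\|R_j\|<\infty$. This bound is locally uniform, since inversion is continuous in a Banach algebra.

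We claim that $\|R_j\|\ll j^{-b}$ for $j\ge1$. The identity $zR'=\pm R\,(zL')\,R$ gives
$$j\|R_j\|\ll\sum_{\substack{h+n+l=j\\ n\ge1}}\|R_h\|\,n^{1-b}\,\|R_l\|.$$
Fix $J$, and put $w_j=\min(j,J)^b$ and $\mu=\sup_{j\ge1}w_j\|R_j\|<\infty$. The terms with $n\ge j/3$ contribute $O(j^{1-b})$. In the other terms $h$ or $l$ exceeds $j/3$, so they contribute $O(\mu s_j/w_j)$. Hence
$$w_j\|R_j\|\le C(1+\mu s_j/j),$$
with $C$ independent of $J$. As $s_j/j\to0$, this bounds $\mu$ independently of $J$, and the claim follows.

The same bounds hold for the Laurent coefficients $U_j$ of $U=L(1-L^2)^{-1}$, which is half the difference of the two resolvents. Now
$$-z\,\partial_zD/D=2\operatorname{tr}(zL'U).$$
Near $0$ the left side is $\sum Y_mz^m$. Passing to the annulus across the poles $z_i$, we obtain
$$Y_m-\sum_iz_i^{-m}=2\sum_{j<m}(m-j)\operatorname{tr}(K_{m-j}U_j).$$
The terms with $j>m/2$ contribute $O(m^{-b}s_m)$. For $j\le m/2$, Lemma 1(a) gives
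$$(m-j)K_{m-j}=m^{1-\beta}\Pi+O\big((|j|+1)m^{-b}\big),$$
and these errors also contribute $O(m^{-b}s_m)$. Completing the sum over $j$ costs $O(m^{2-2b})$. Thus
$$Y_m-\sum_iz_i^{-m}=2m^{1-\beta}\,\big(U(1)\mathbf 1\big)(0)+O(m^{-b}s_m),\tag{3}$$
where $\mathbf 1$ is the constant function.

Next we identify the amplitude. For $\beta\in\Omega$, $U_j$ is the sum of $K_{a_1}\cdots K_{a_l}$ over odd $l$ and $a_1+\dots+a_l=j$. Such a product, applied to $\mathbf 1$ and evaluated at $0$, gives $q^{-\beta}$, where $q$ is the denominator of $[0;a_1,\dots,a_l]$. Every rational in $(0,1]$ has exactly one expansion of odd length. Therefore
$$Z^K_{m-1}=\sum_{j\le m}(U_j\mathbf 1)(0)=\big(U(1)\mathbf 1\big)(0)+O(m^{1-b}).$$
For $b>2$ the limit is $\sum\varphi(q)q^{-\beta}=\zeta(\beta-1)/\zeta(\beta)$. By the analytic Fredholm theorem, $(U(1)\mathbf 1)(0)$ is meromorphic in $b>1$, so the identity persists there. This proves (2).

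Finally, $\operatorname{Tr}w=\Lambda_w+\Lambda_w^{-1}$. Applying (3) at the real point $b+2\in\Omega$, we get, for every $\beta$ with $b>1$,
$$Z'_m(\beta)-Y_m(\beta)\ll Y_m(b+2)\ll m^{-1-b}.\tag{4}$$
Together with (3) this proves (1). ◊

*Remark*: Theorem 1 extends the free energy to almost every $\beta$ with $b>1$. It gives $\limsup|Z_m|^{1/m}=\max(1,|z_1|^{-1},\dots,|z_k|^{-1})$. This is a limit if $k=0$, or if only one distinct zero has least modulus. ◊

The next result justifies the name given to $\Omega$.

**Theorem 2**: *For $b>1$, $Z_m(\beta)\to2^{1-\beta}$ if and only if $\beta\in\Omega$.*

*Proof*: One direction is (1). Conversely, if $Z'_m\to0$ then $Y_m\to0$ by (4). Lemma 1(b) then holds throughout $|z|<1$, so $D$ has no zero there. It also gives $|D(\beta,rz)|=(1-r)^{o(1)}$ as $r\to1$, for $|z|=1$. But $L$, and hence $D$, is Hölder continuous in $z$ by Lemma 1(a). So $D$ cannot vanish on the circle either. ◊

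## IV. Extent of the Frozen Phase

**Theorem 3**: *$\Omega$ contains the region*
$$\mathcal S=\{b\ge3/2,\ |\tau|\ge10^{12}\}.$$
*It also contains every $\beta$ with $|\tau|$ sufficiently large and $b\ge1+5\log\log|\tau|/\log|\tau|$.*

We argue by contradiction, through four lemmas. By Lemma 1(c) and complex conjugation, we may assume
$$b=1+\delta,\qquad \tau\ge10^{12},\qquad \ell=\log\tau,\qquad 1/\ell\le\delta\le1.$$
If $\beta\notin\Omega$, then $f=\varepsilon L(z)f$ for some $f\ne0$, $|z|\le1$ and $\varepsilon=\pm1$. The function $\psi(x)=f(x-1)$ satisfies
$$\psi(x)=\varepsilon\sum_{n\ge0}z^{n+1}(x+n)^{-\beta}\,\psi\Big(1+\frac1{x+n}\Big).\tag{5}$$
This continues $\psi$ first to $\operatorname{Re}x>1/2$ and then to $\operatorname{Re}x>0$. It shows that $\psi(x)=O(|x|^{-\delta})$ for $\operatorname{Re}x\ge1$. It also gives
$$\psi(x)=z\big[\psi(1+x)+\varepsilon x^{-\beta}\psi(1+1/x)\big],\qquad \psi(1/x)=\varepsilon x^\beta\psi(x).\tag{6}$$
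We normalize $\psi$ by
$$\int_{1/2}^\infty|\psi(y)|^2\max(y,1)^{\delta-1}\,dy=1.\tag{7}$$
To remove the growth of $x^{-\beta}$ in the upper half–plane, we put
$$u(x)=|\psi(x)|\,e^{-\tau\max(\arg x,0)}.$$

**Lemma 3**: $\displaystyle\frac\delta5\le2\int_0^1u(1+ir)\,u(1+i/r)\,\frac{dr}r.$

*Proof*: Take the squared modulus of the first equation in (6) and use $|z|\le1$. Multiply by $x^\delta$ and integrate over $[1,X]$. The substitutions $y=1+x$ and $y=1+1/x$ turn the two square terms into a single integral, $\int_{1+1/X}^{X+1}|\psi(y)|^2(y-1)^\delta dy$. Its part over $[X,X+1]$ is $O(X^{-\delta})$. Letting $X\to\infty$, we find
$$E:=\int_1^\infty|\psi(x)|^2\big(x^\delta-(x-1)^\delta\big)dx\le|I|,$$
where
$$I=2\operatorname{Re}\int_1^\infty x^{i\tau}\psi(1+x)\overline{\psi(1+1/x)}\,\frac{dx}x=\int_0^\infty x^{i\tau}\psi(1+x)\overline{\psi(1+1/\bar x)}\,\frac{dx}x.$$
The two forms agree because $x\mapsto1/x$ conjugates the integrand.

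The last integrand is holomorphic in the first quadrant, and is $O(|x|^{-1}\min(|x|,1/|x|)^\delta)$ there. We may therefore rotate the contour to $x=ir$. On this ray $|x^{i\tau}|=e^{-\pi\tau/2}$, while $\arg(1+ir)+\arg(1+i/r)=\pi/2$. So $|I|$ is at most the right side of the lemma.

On the other hand, $E\ge\delta\int_1^\infty|\psi|^2x^{\delta-1}dx$. The second equation in (6) gives
$$\int_{1/2}^1|\psi|^2dx=\int_1^2|\psi|^2x^{2\delta}dx\le4\int_1^2|\psi|^2x^{\delta-1}dx.$$
Now (7) yields $1\le5E/\delta$. ◊

We next bound $u$. Taking absolute values in (5) gives
$$u(x)\le\sum_{n\ge0}|x+n|^{-b}e^{-\tau d_n(x)}\,u\Big(1+\frac1{x+n}\Big),\tag{8}$$
where
$$d_n(x)=\begin{cases}\arg x-\arg(x+n),&\operatorname{Im}x\ge0,\\ |\arg(x+n+1)|,&\operatorname{Im}x<0.\end{cases}$$
In both cases $d_n\ge0$. Let $M$ be the maximum of $u$ on the disc $\Delta=\{|x-2|\le1.05\}$, and let $c=2^b+1/\delta$. If $\operatorname{Re}x\ge1/2$, all the points $1+1/(x+n)$ lie in $\Delta$, and $\sum|x+n|^{-b}\le c$. Hence
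$$u(x)\le cM\qquad(\operatorname{Re}x\ge1/2).$$

For $x=\xi+i\eta$ with $\xi>1/2$ and $\eta\neq0$, put
$$P_\eta(t)=\frac{|\eta|}{\pi(t^2+\eta^2)},\qquad p(x)=\int_{1/2}^\infty P_\eta(y-\xi)|\psi(y)|^2dy,\qquad \omega=\frac2\pi\arctan\frac{|\eta|}{\xi-1/2}.$$
On each quadrant $\{\xi>1/2,\ \pm\eta>0\}$, $u$ is the modulus of a bounded holomorphic function, namely $x^{i\tau}\psi$ or $\psi$. The vertical side has harmonic measure $\omega$. On the horizontal side, harmonic measure is dominated by the Poisson kernel $P_\eta$. Subharmonicity of $\log u$, Jensen's inequality and the inequality of the means give
$$u(x)\le(cM)^\omega\Big(\frac{p(x)}{1-\omega}\Big)^{(1-\omega)/2}\le p(x)^{1/2}+\omega cM.\tag{9}$$
Also $P_\eta(t)\le1/(\pi|\eta|)$ and $|t|P_\eta(t)\le1/(2\pi)$, so (7) implies
$$p(x)\le\frac{\max(\xi,1)+|\eta|/2}{\pi|\eta|}.\tag{10}$$

**Lemma 4**: $M^2\le18c^2\tau$.

*Proof*: We average a logarithmically integrable majorant, a device familiar from Domar's work [Do]. Choose $x_0\in\Delta$ with $u(x_0)=M$, and consider the circle $x=x_0+e^{i\theta}/\tau$. It lies in $|x-2|\le1.06$. There $\omega\le1/2$, because $1.06/1.5<1/\sqrt2$. By (10), $p/(1-\omega)\le2.3/|\eta|$. Combining (9) with $u\le cM$, we get
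$$u(x)\le(cM)^{1/2}(2.3/|\eta|)^{1/4}.$$

Apply the sub–mean value inequality on this circle to $\log|\psi|$ if $\operatorname{Im}x_0\le0$, and to $\log|x^{i\tau}\psi|$ otherwise. The chosen function equals $\log M$ at the center. On the circle it exceeds $\log u$ by at most $\max(\pm\sin\theta,0)/0.94$, whose mean is less than $0.34$. By Jensen's formula, the mean of $\log|\eta|$ is at least $-\log(2\tau)$. Thus
$$\log M\le\tfrac12\log(cM)+\tfrac14\log(4.6\,\tau)+0.34.$$
The lemma follows, since $4.6\,e^{1.36}<18$. ◊

Below the real axis $\psi$ is almost periodic up to the factor $z$. This lets us move far to the right, where (7) makes $\psi$ small on average.

**Lemma 5**: *For $x=\xi-iv$ with $1\le\xi\le2$ and $0<v\le1/2$,*
$$u(x)\le\Big(\frac3v\Big)^{1/2}\min\Big(1,\frac{8\ell}{\tau v}\Big)^{\delta/2}+\frac{7cM\ell}\tau.$$

*Proof*: If $\tau v<4\ell$, then $\omega\le6\ell/\tau$, and the bound follows from (9) and (10).

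Otherwise let $N=\lfloor\tau v/(4\ell)\rfloor$, so that $N\ge\max(1,\tau v/(8\ell))$. Let $N\le n<2N$. By (5), $\psi(x)-z^n\psi(x+n)$ is the sum of the first $n$ terms of that series. For $j<n$ we have
$$d_j(x)\ge\arctan\frac v{3N}\ge\frac v{4N}\ge\frac\ell\tau,$$
so these terms total at most $cM/\tau$. At $x+n$ we have $\omega\le2v/(\pi N)\le6\ell/\tau$. Hence (9) gives
$$u(x)\le p(x+n)^{1/2}+7cM\ell/\tau.$$

It remains to choose $n$. Put $t_n=y-\xi-n$. Then
$$\max(y,1)^{1-\delta}\le(3N)^{1-\delta}\Big(1+\frac{|t_n|}{3N}\Big),\qquad \sum_nP_v(t_n)\le\frac1{\pi v}+1.$$
Therefore, by (7),
$$\frac1N\sum_{N\le n<2N}p(x+n)\le3N^{-\delta}\Big(\frac1{\pi v}+1+\frac1{6\pi}\Big)\le\frac{3N^{-\delta}}v.$$
Take $n$ with $p(x+n)$ at most this average. ◊

**Lemma 6**: *For $0<r\le1$ put*
$$G(r)=\Big(\frac6r\Big)^{1/2}\min\Big(1,\frac{16\ell}{\tau r}\Big)^{\delta/2}+\frac{7cM\ell}\tau,\qquad V(r)=\frac M\delta e^{-\tau r/4}.$$
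*Then $u(1+ir)\le G+V$, and*
$$r^{-b}u(1+i/r)\le\min(G,M)+\frac M{e^{\tau r/4}-1}+\frac{Me^{-\tau/4}}{\delta r}.$$

*Proof*: We use (8). For both $x=1+ir$ and $x=1+i/r$, the point $1+1/x$ lies in $\Delta$, has real part in $[1,2]$, and has imaginary part $-r/(1+r^2)$. By Lemma 5, $u(1+1/x)\le\min(G,M)$. This handles the term $n=0$.

Let $n\ge1$. Recall that $\arctan t\ge\pi t/4$ on $[0,1]$. At $x=1+ir$,
$$d_n\ge d_1=\arctan\frac r{2+r^2}\ge\frac r4.$$
Since $\sum_{n\ge1}(n+1)^{-b}\le1/\delta$, the first bound follows.

At $x=1+i/r$,
$$d_n=\arctan\frac{nr}{1+(n+1)r^2}\ge\frac{\min(nr,1)}4.$$
For $n\le1/r$, use $|x+n|^{-b}\le r^b$ and sum the geometric series. For the remaining terms, use $\sum_{n>1/r}(n+1)^{-b}\le r^\delta/\delta$. ◊

*Proof of Theorem 3*: Split the integral in Lemma 3 at $r_0=4/\tau$.

For $r\le r_0$ we have $1+ir\in\Delta$, so $u(1+ir)\le M$. Since $e^{-\tau/4}/\delta\le1/\tau$, Lemma 6 gives $u(1+i/r)\le r^bM(1+5/(\tau r))$. This range contributes at most
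$$2M^2\int_0^{r_0}\Big(1+\frac5{\tau r}\Big)r^\delta dr\le\frac{3.5}\delta M^2r_0^{1+\delta}.$$

For $r_0\le r\le1$ we have $(e^{\tau r/4}-1)^{-1}\le1.6\,e^{-\tau r/4}$ and $e^{-\tau/4}/r\le e^{-\tau r/4}$. Hence
$$u(1+ir)\,u(1+i/r)\le r^b(G+V)(G+3V)\le r^b(2G^2+8V^2).$$
The two resulting integrals satisfy
$$16\int_{r_0}^1V^2r^\delta dr\le\frac{16M^2r_0^{1+\delta}}{\delta^2}\int_1^\infty te^{-2t}dt\le\frac{1.7}{\delta^2}M^2r_0^{1+\delta},$$
$$4\int_0^1G^2r^\delta dr\le48\Big(\frac1\delta+\ell\Big)\Big(\frac{16\ell}\tau\Big)^\delta+\frac{392\,c^2M^2\ell^2}{\tau^2}.$$
Inserting Lemma 4, we conclude that $\beta\notin\Omega$ forces
$$\frac\delta5\le72c^2\Big(\frac{3.5}\delta+\frac{1.7}{\delta^2}\Big)\Big(\frac4\tau\Big)^\delta+48\Big(\frac1\delta+\ell\Big)\Big(\frac{16\ell}\tau\Big)^\delta+\frac{7056\,c^4\ell^2}\tau.\tag{11}$$

If $1/2\le\delta\le1$, then $c\le5$. With $c$ replaced by $5$, each term on the right is largest at $\delta=1/2$, $\tau=10^{12}$, where $\ell<27.64$. The three terms are then below $0.050$, $0.030$ and $0.004$. The left side is at least $0.1$, a contradiction.

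If $5\log\ell/\ell\le\delta\le1$, then $\tau^{-\delta}\le\ell^{-5}$ and $c\le5/\delta$. The three terms are $O(\delta^{-4}\ell^{-5})$, $O(\ell^{-3})$ and $O(\ell^6/\tau)$. Each is $o(\delta)$ as $\tau\to\infty$, so (11) again fails. ◊

## V. Zeros of the Partition Function

We call $\beta_0$ a *limit of zeros* of a sequence of functions if every neighborhood of $\beta_0$ contains zeros of infinitely many of them.

**Theorem 4**: *(a) No point of $\Omega$ is a limit of zeros of $Z_m$. Every boundary point of $\Omega$ with $b>1$ is one.*

*(b) A point $\beta_0\in\Omega$ is a limit of zeros of $Z'_m$, or of $Z^K_m$, exactly when $\zeta(\beta_0-1)=0$. If this zero has order $k$, then a sufficiently small disc about $\beta_0$ contains exactly $k$ zeros of each function for all large $m$.*

*Proof*: On $\Omega$, Theorem 1 gives the locally uniform limits
$$Z_m\to2^{1-\beta},\qquad \tfrac12m^{\beta-1}Z'_m\to\frac{\zeta(\beta-1)}{\zeta(\beta)},\qquad Z^K_m\to\frac{\zeta(\beta-1)}{\zeta(\beta)}.$$
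Hurwitz's theorem yields (b) and the first part of (a).

Now let $\beta_0$ be a boundary point with $b>1$. Suppose that a disc $W$ about $\beta_0$, lying in $b>1$, is free of zeros of $Z_m$ for all large $m$. The functions $m^{-1}\log|Z_m|$ are then harmonic in $W$. They are bounded above by $\log2$, and tend to $0$ on the open set $W\cap\Omega$. By Harnack's inequality and the identity theorem, they tend to $0$ on all of $W$.

By (4) and Lemma 1(b), it follows that $D(\beta,z)\ne0$ for $\beta\in W$ and $|z|<1$. For $|z|=1$, the function $D(\cdot,z)$ is the limit of the zero–free functions $D(\cdot,rz)$, and it does not vanish identically. So it too is zero–free on $W$. Thus $\beta_0\in\Omega$, which is impossible for a boundary point of an open set. ◊

*Remark*: The limit in (2) has a pole at $\beta=2$, so $2$ is a boundary point of $\Omega$. Part (a) thus exhibits the phase transition of [K-O] as a point where the zeros of $Z_m$ pinch the real axis. ◊

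**Theorem 5**: *The following are equivalent.*

*(i) The Riemann hypothesis holds.*

*(ii) Every limit of zeros of $Z'_m$ in $\mathcal S$ lies on the line $\operatorname{Re}\beta=3/2$.*

*(iii) Every limit of zeros of $Z^K_m$ in $\mathcal S$ lies on the line $\operatorname{Re}\beta=3/2$.*

*Proof*: By Theorems 3 and 4, the limits of zeros in $\mathcal S$ are, for both sequences, exactly the points $1+\rho\in\mathcal S$ with $\zeta(\rho)=0$. So (i) implies (ii) and (iii).

If (i) fails, the functional equation gives a zero $\rho$ with $\operatorname{Re}\rho>1/2$. Platt and Trudgian [P-T] proved that every nontrivial zero with $|\operatorname{Im}\rho|\le3\cdot10^{12}$ lies on the critical line. Hence $1+\rho\in\mathcal S$, and both (ii) and (iii) fail. ◊

*Remark*: Theorem 5 is an equivalence, and does not prove the Riemann hypothesis. Unconditionally, every zero on the critical line of height at least $10^{12}$ is, after the shift by $1$, a limit of zeros of both $Z'_m$ and $Z^K_m$. We have not optimized this height, and we do not know whether all the lower zeros also correspond to points of $\Omega$. ◊
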